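\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathpazo,geometry,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.} }{\hfill$\square$\medskip}
\newcommand{\prop}[2]{\medskip\noindent\textbf{#1:} #2\par\medskip}

\begin{document}

\title{Not obviously manipulable allotment rules:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the division of a non-disposable commodity under single-peaked
preferences, Arribillaga and Bonifacio show that own-peak-onliness,
efficiency, the equal division guarantee, and not obvious manipulability
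(NOM) characterize the ``simple'' rules. This note gives a shorter,
self-contained proof. For an arbitrary rule, the guarantee and NOM are
jointly equivalent to the classical equal division lower bound. For an
own-peak-only rule, that bound becomes the equality case of the triangle
inequality. No option set has to be computed, and the incentive argument
does not distinguish excess demand from excess supply.
\end{abstract}

\section{Introduction}

A fixed amount of a commodity must be shared in full among several agents.
Each of them has an ideal amount, his peak, and loses welfare as he moves
away from it in either direction. An allotment rule turns reported
preferences into shares. Efficiency, symmetry, and strategy-proofness leave
only the uniform rule \citep{sprumont,ching}. \citet{troyan} propose a
weaker incentive requirement, not obvious manipulability (NOM), which
tolerates a profitable misreport unless it improves the agent's best or
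worst case.

\citet{ab23} determine how much room this weakening creates. Their main
result, Theorem~2 of their paper, says that the own-peak-only and efficient
rules satisfying NOM and the equal division guarantee are exactly the
``simple'' ones. Their proof of sufficiency computes the option set of every
report, building a profile for each point of an interval. Their proof of
necessity proceeds by cases, according to the sign of excess demand and the
position of the agent's peak, and draws on all four axioms together.

The proof given here uses the axioms separately and obtains both directions
at once. Under the equal division guarantee, an agent can secure equal
division by asking for it, and the other agents can hold him to equal
division by all asking for it. Hence NOM says exactly that a truthful agent
never does worse than equal division (Lemma~\ref{bound}). After this, the
argument no longer involves incentives. One explicit family of preferences
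places each share between the agent's peak and equal division
(Lemma~\ref{between}), and efficiency then decides who is satiated
(Lemma~\ref{efficient}).

Several ingredients come from earlier work. The deviation to equal division
is that of \citet{ab23}, who use it again in \citet{ab24} and derive
betweenness from it in their study of maximal domains. The last step of their
sufficiency proof also compares truthful outcomes with equal division, and
Remark~\ref{unpack} below is their Lemma~1. In cake-cutting, \citet{ortega}
control worst cases in a related way, through proportionality.
Lemma~\ref{efficient} adapts the standard link between efficiency and
same-sidedness \citep{sprumont}, and its content is familiar from the
short-side rule of fixed-price markets \citep{benassy}. What this note adds
is the equivalence in Lemma~\ref{bound}, which I have not found stated
elsewhere, and the triangle-inequality proof of Lemma~\ref{between}. None of
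the cited results is assumed in the proofs.

Section~\ref{prelim} sets out the model. Section~\ref{main} defines simple
rules and proves the characterization. Section~\ref{further} records what
else the argument yields, and Section~\ref{final} compares it with the
original proof.

\section{Preliminaries}\label{prelim}

\subsection{Model}

The agents are $N=\{1,\dots,n\}$ and the social endowment is $\Omega>0$.
Every property below concerns one value of $\Omega$ at a time, so we fix it
and write $e=\Omega/n$ for \textbf{equal division}.

Agent $i$ has a continuous preference $R_i$ on $\mathbb R_+\cup\{\infty\}$,
with strict part $P_i$. It is \textbf{single-peaked} if it has a unique best
element $p(R_i)$, possibly $\infty$, and $t\,P_i\,t'$ for all
$t,t'\in\mathbb R_+$ with $t'<t\le p(R_i)$ or $p(R_i)\le t<t'$. Let
$\mathcal{SP}$ be the set of these preferences. When the profile is clear,
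$p_i$ stands for $p(R_i)$. The set of \textbf{allotments} is
$X=\{x\in\mathbb R^n_+:\sum_j x_j=\Omega\}$, and a \textbf{rule} is a map
$\varphi:\mathcal{SP}^n\to X$. An allotment is \textbf{efficient} at $R$ if
no other allotment is weakly preferred by all agents and strictly preferred
by one.

The following properties are required for all $R\in\mathcal{SP}^n$ and
$i\in N$.

\prop{Efficiency}{$\varphi(R)$ is efficient at $R$.}
\prop{Own-peak-onliness}{If $R_i'\in\mathcal{SP}$ and $p(R_i')=p(R_i)$, then
$\varphi_i(R_i',R_{-i})=\varphi_i(R)$.}
\prop{Equal division guarantee}{If $p(R_i)=e$, then
$\varphi_i(R)=e$.\footnote{\citet{ab23} ask for indifference between
$\varphi_i(R)$ and $e$. This is the same condition, because the peak is
unique.}}

\noindent One more property serves as an intermediate step. It is not a
hypothesis of the theorem.

\prop{Equal division lower bound}{$\varphi_i(R)\,R_i\,e$.}

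\subsection{Obvious manipulations}

Agent $i$'s \textbf{option set} at report $R_i$ is
$O_i(R_i)=\{\varphi_i(R_i,R_{-i}):R_{-i}\in\mathcal{SP}^{n-1}\}$. The next
definition is the version of the notion of \citet{troyan} adopted by
\citet{ab23}.

\begin{definition}
A report $R_i'$ is a \textbf{manipulation} at $R_i$ if
$\varphi_i(R_i',R_{-i})\,P_i\,\varphi_i(R_i,R_{-i})$ for some $R_{-i}$. The
manipulation is \textbf{obvious} if every $x'\in O_i(R_i')$ satisfies
$x'\,P_i\,x$ for some $x\in O_i(R_i)$. A rule is \textbf{NOM} if no agent has
an obvious manipulation at any preference.
\end{definition}

\section{NOM rules}\label{main}

\subsection{Simple rules}

Given a profile $R$, let $z=\sum_j p_j-\Omega$. Agent $i$ is \textbf{simple}
if $z\ge0$ and $p_i<e$, or if $z\le 0$ and $p_i>e$. Let $N^+$ be the set of
simple agents and $N^-=N\setminus N^+$.

\begin{definition}[\citealp{ab23}]\label{simple}
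An own-peak-only rule $\varphi$ is \textbf{simple} if, at each $R$,
\[
\varphi_i(R)=\begin{cases}
p_i & \text{if } i\in N^+,\\
e+\nu_i & \text{if } i\in N^- \text{ and } z\ge0,\\
e-\nu_i & \text{if } i\in N^- \text{ and } z\le0,
\end{cases}
\]
for some numbers $0\le\nu_i\le|p_i-e|$ with
$\sum_{j\in N^-}\nu_j=\bigl|\Omega-\sum_{j\in N^+}p_j-|N^-|\,e\bigr|$.
\end{definition}

Throughout, ``between'' includes the endpoints.

\begin{remark}\label{unpack}\rm
An own-peak-only rule is simple if and only if, at each $R$, the allotment
$x=\varphi(R)$ satisfies
\begin{itemize}
\item[(B)] $x_i$ is between $p_i$ and $e$ for every agent $i$, and
\item[(S)] $x_i=p_i$ for every simple agent $i$.
\end{itemize}
Indeed, a non-simple agent has $p_i\ge e$ if $z\ge0$ and $p_i\le e$ if
$z\le0$. So the formula and the bounds on $\nu_i$ restate (B) and (S), with
$\nu_i=|x_i-e|$. The condition on the sum is then automatic. The differences
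$x_j-e$ for $j\in N^-$ have the same weak sign, and by feasibility they add
up to $\Omega-\sum_{j\in N^+}p_j-|N^-|\,e$.
\end{remark}

\subsection{Characterization}

The first lemma contains all the reasoning about incentives.

\begin{lemma}\label{bound}
A rule satisfies the equal division guarantee and NOM if and only if it meets
the equal division lower bound.
\end{lemma}
\begin{proof}
The lower bound implies the guarantee, so we may assume the guarantee and
show that NOM fails exactly when the bound fails. Let $R^e$ be a preference
with peak $e$. If agent $i$ reports $R^e$, he gets $e$. If all the others
report $R^e$, they each get $e$, and so does $i$ by feasibility. Thus
\[
O_i(R^e)=\{e\}\qquad\text{and}\qquad e\in O_i(R_i')\ \text{ for every }R_i'.
\]
If $e\,P_i\,\varphi_i(R)$, the first fact makes $R^e$ an obvious manipulation
at $R_i$. Conversely, if some $R_i'$ is an obvious manipulation at $R_i$, the
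second fact gives $e\,P_i\,x$ for some $x\in O_i(R_i)$, which violates the
bound.
\end{proof}

The second lemma turns this bound on welfare into a bound on quantities.

\begin{lemma}\label{between}
An own-peak-only rule meets the equal division lower bound if and only if it
satisfies {\rm(B)} at every profile.
\end{lemma}
\begin{proof}
By single-peakedness, (B) implies the bound. Conversely, assume the bound and
let $x=\varphi(R)$. If $p_i=\infty$, then $x_i\,R_i\,e$ means $x_i\ge e$, as
required. Otherwise, for $0<k<1$, consider the preference that ranks amounts
$t$ by the loss
\[
|t-p_i|+k\,|t-e|,
\]
a smaller loss being better (and $t=\infty$ worst). It is continuous. It is
single-peaked with peak $p_i$, because moving away from $p_i$ raises the
first term at rate $1$ and lowers the second at rate at most $k$. By
own-peak-onliness, agent $i$ still gets $x_i$ when he has this preference, so
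the bound gives
\[
|x_i-p_i|+k\,|x_i-e|\le|e-p_i|.
\]
Letting $k\to1$ gives $|x_i-p_i|+|x_i-e|\le|e-p_i|$, which says that $x_i$ is
between $p_i$ and $e$.
\end{proof}

The third lemma concerns a single allotment at a single profile.

\begin{lemma}\label{efficient}
An allotment $x$ satisfying {\rm(B)} is efficient if and only if it satisfies
{\rm(S)}.
\end{lemma}
\begin{proof}
$(\Longrightarrow)$ Suppose that a simple agent $i$ has $x_i\ne p_i$, say
with $z\ge0$ and $p_i<e$. By (B), $x_i>p_i$. Since
$\sum_jx_j\le\sum_jp_j$, some agent $j$ has $x_j<p_j$. A small transfer from
$i$ to $j$ benefits both, so $x$ is not efficient.

\noindent$(\Longleftarrow)$ Say $z\ge0$. Then $x_i\le p_i$ for every $i$: by
(S) if $p_i<e$, and by (B) otherwise. Any other allotment $y$ has
$y_i<x_i\le p_i$ for some $i$, and this agent is worse off at $y$. So $x$ is
efficient.

In each part, the case $z\le0$ is obtained by reversing the inequalities and
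the direction of the transfer.
\end{proof}

\begin{theorem}[\citealp{ab23}]\label{char}
A rule on the single-peaked domain is simple if and only if it is
own-peak-only, efficient, and NOM, and meets the equal division guarantee.
\end{theorem}
\begin{proof}
Both sides require own-peak-onliness, so assume it. By Lemmas~\ref{bound}
and~\ref{between}, the guarantee and NOM together are equivalent to (B) at
every profile. Given (B), efficiency is equivalent to (S) by
Lemma~\ref{efficient}. By Remark~\ref{unpack}, (B) and (S) together say that
the rule is simple.
\end{proof}

\section{Further characterizations}\label{further}

\subsection{Dropping an axiom}

Because the lemmas use the axioms separately, they also show what remains
when one axiom is removed. Without efficiency, Lemmas~\ref{bound}
and~\ref{between} characterize the own-peak-only rules satisfying (B).
Without own-peak-onliness, Lemma~\ref{bound} characterizes the efficient
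rules meeting the equal division lower bound.

The proof of Lemma~\ref{bound} does not use single-peakedness either. It is
valid on any domain containing a preference whose unique best amount is $e$.
This includes the domain of all preferences with a unique peak, studied by
\citet{ab25}.

\subsection{Individual endowments}

Suppose that agent $i$ owns $\omega_i\ge0$, with $\sum_j\omega_j=\Omega$. The
\textbf{endowments guarantee} requires $\varphi_i(R)=\omega_i$ whenever
$p(R_i)=\omega_i$. Define simple agents, (B), and (S) with $\omega_i$ in place
of $e$. We recover the variant given by \citet{ab23} for this setting.

\begin{proposition}
An own-peak-only rule satisfies efficiency, the endowments guarantee, and NOM
if and only if it satisfies {\rm(B)} and {\rm(S)} at every profile.
\end{proposition}
\begin{proof}
In the three lemmas, replace $e$ by $\omega_j$ and $R^e$ by a preference with
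peak $\omega_j$ wherever they refer to agent $j$. The only step that relates
the reference amounts of different agents is the appeal to feasibility in
Lemma~\ref{bound}. It now reads $\Omega-\sum_{j\ne i}\omega_j=\omega_i$.
\end{proof}

\section{Final remarks}\label{final}

Table~\ref{comparison} shows where the proof is simpler than that of
\citet{ab23}. Their argument is already elementary, and the saving comes from
what no longer has to be established. The exact shape of the option sets is
irrelevant to NOM: all that matters is that each of them contains $e$ and
that one of them contains nothing else. The sign of excess demand plays no
role in the incentive argument, and is needed only to identify the agents who
are satiated.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.3cm}|p{5.1cm}|p{4.6cm}|}
\hline
 & Original proof & This proof\\
\hline\hline
Simple rules are NOM & Computes every option set, with one profile per
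attainable amount & One profile: all other agents ask for $e$\\
\hline
Consequences of NOM & Two positions of the peak in each of two regimes,
using efficiency & One inequality, without efficiency\\
\hline
Auxiliary preferences & Chosen case by case & One explicit formula\\
\hline
Two directions & Argued separately & One chain of equivalences\\
\hline
\end{tabular}
\caption{\emph{The two proofs of Theorem~\ref{char}.}}\label{comparison}
\end{table}

The argument also explains why simple rules are so numerous. Once the equal
division guarantee is granted, NOM amounts to a welfare bound that can be
checked one profile at a time. Only own-peak-onliness ties the choices at
different profiles together.

\end{document}
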